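\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{Three or Four: The Classical Dimension of the Planar Stern-Gerlach Experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two Stern-Gerlach magnets that rotate about the beam form a prepare-and-measure scenario whose quantum description is a real qubit. We determine how many classical states are needed to produce the same data when the two devices share randomness. The answer was known to be either three or four. We construct an exact model with three, a single trit. We then derive a dimension witness showing that four are necessary once the measuring device may also perform real three-outcome measurements. This settles the classical simulation cost of the real qubit, for projective and for general measurements. We also prove that an exact trit model must sometimes cut the circle of preparations into at least fifteen sections, a number that our model attains. All proofs are analytic.
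\end{abstract}

\section{Introduction}

A century after the experiment of Stern and Gerlach (SG) \cite{sg}, Grossi, Brugger, Rizzuti and Duarte \cite{grossi} proposed to read two consecutive SG devices as a prepare-and-measure scenario, and asked which dimension its statistics reveal. Working with two preparations and the witness of Ref.~\cite{bnv}, they arrived at the qubit. Data from two preparations, however, can always be produced by a classical bit. To tell the experiment apart from a classical system, and to say how large that system would have to be, one needs more orientations of the magnets.

For magnets that point anywhere in space, the answer is known. Toner and Bacon \cite{tb} simulated projective qubit measurements with shared randomness and a message of four values. Renner, Tavakoli and Quintino \cite{rtq} extended this to all positive operator-valued measures (POVMs), and gave a computer-assisted proof that three values do not suffice, even for projective measurements. Larger systems are far more expensive: de Gois, Santos and Vieira \cite{gsv} showed that 357 bits suffice for a qutrit and that no finite alphabet suffices from dimension four on (see also \cite{csb}).

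The simplest arrangement has remained open. When both magnets only turn about the beam, their directions lie in a plane, and the experiment is described by a \emph{real qubit}. A bit cannot simulate it \cite{gallego}, so its cost is three or four. Schl\"osser and Kleinmann \cite{sk} recently studied this alternative. They found by linear programming that a trit model, if there is one, must sometimes divide the circle of preparations into at least seven sections, and they conjectured that this number could be raised. In this paper we prove the following.

\begin{enumerate}
\item \textbf{Result 1.} One trit and shared randomness reproduce the planar SG experiment exactly, for all orientations of both magnets. Its classical dimension is therefore three. A trit still suffices if only one of the two magnets is confined to a plane.

\item \textbf{Result 2.} The real qubit with general measurements has classical dimension four. A trit is excluded by an explicit linear witness with finitely many settings, each with at most three outcomes.

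\item \textbf{Result 3.} In every exact trit model of the planar experiment, with positive probability the message changes at least fifteen times along the circle of preparations. In the model of Result 1 it never changes more than fifteen times.
\end{enumerate}

Thus the two candidate values in Ref.~\cite{sk} both occur, depending on the measurements allowed. This contrasts with the complex qubit, for which POVMs cost no more than projective measurements \cite{rtq}.

Some of our tools have earlier relatives. Cutting the circle into slots and randomizing the answer goes back to Brassard, Cleve and Tapp \cite{bct}. Penalizing errors between neighbouring settings is the idea behind chained Bell inequalities \cite{bc}. The measurements in our witness are the state-exclusion measurements of Ref.~\cite{cfs}, and state exclusion was used to bound communication in Ref.~\cite{hb}. The trit protocol of Ref.~\cite{rq} solves a different task, the simulation of entangled pairs.

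Section \ref{sec2} sets up the scenario. Section \ref{sec3} collects the constraints that the SG data impose on a classical message. We build the trit model in Sec.~\ref{sec4} and derive the witness in Sec.~\ref{sec5}. Section \ref{sec6} concludes, and Appendix A proves the lower bound in Result 3.

\section{Classical models of a prepare-and-measure scenario}
\label{sec2}

Let the magnets point along $\hat r(\theta)=\sin\theta\,\hat e_1+\cos\theta\,\hat e_3$. The first box, held by Alice, selects the upper beam at an angle $\theta$ and so prepares $\frac12(I+\hat r(\theta)\cdot\vec\sigma)$. The second box, held by Bob, splits the beam at an angle $\theta'$. The data are
\begin{equation}\label{data}
Pr(\pm|\theta,\theta')=\frac{1\pm\cos(\theta-\theta')}{2}.
\end{equation}
We call this the \emph{planar SG experiment}. By the \emph{real qubit} we mean the larger scenario in which Alice may prepare any real $2\times2$ density matrix and Bob may perform any POVM with real effects.

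A classical model of dimension $d$ replaces the atom by a message $c$ with $d$ values. The boxes share a random variable $\lambda$, independent of their inputs $x$ and $y$, and the outcome $b$ has distribution
\begin{equation}
Pr(b|x,y)=\int d\mu(\lambda)\sum_{c} Pr_A(c|x,\lambda)\,Pr_B(b|c,y,\lambda).
\end{equation}
The \emph{classical dimension} of a set of data is the least $d$ for which such a model reproduces it exactly. Local randomness can be absorbed into $\lambda$. With finitely many settings, every model is then a mixture of finitely many deterministic strategies, and it is enough to check linear inequalities on those.

Only the least dimension can be inferred from black-box data, since any model can be embedded in a larger one. The conclusion $d=2$ of Ref.~\cite{grossi} should be read in this sense. Two orthogonal preparations give their witness the value $W_2=1$ in every dimension $d\ge2$, quantum or classical. We make no use of their intermediate bound $W_N\le d/N$, which does not hold in general: three planar states at $120^\circ$ give $W_3=9/4$ with $d=2$.

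\section{Facts concerning the planar SG experiment}
\label{sec3}

Fix $N\ge1$ and keep only the angles that are multiples of $\delta=\pi/(3N)$, labelled by $\mathbb Z_{6N}$. Bob has $3N$ axes, and we let $y+3N$ denote the setting $y$ with its two outcomes exchanged. Define
\begin{equation}
\Gamma(k)=\sum_{y\in\mathbb Z_{6N}}Pr(-|y+k,y),\qquad
\Pi=\Gamma(0)+\Gamma(N)+\Gamma(-N)-3N .
\end{equation}
The SG data \eqref{data} give
\begin{equation}\label{qvalues}
\Gamma(k)=3N(1-\cos k\delta),\qquad \Pi=0 .
\end{equation}

Consider a deterministic strategy with $d$ messages. Let $A_c\subset\mathbb Z_{6N}$ be the set of preparations that send $c$, and let $b_c(y)=-b_c(y+3N)\in\{\pm1\}$ be Bob's answer. We put
\begin{align}
\Gamma_c(k)&=\#\{x\in A_c:\ b_c(x-k)=-1\},\\
\Pi_c&=N-|A_c|+\Gamma_c(0)+\Gamma_c(N)+\Gamma_c(-N),
\end{align}
so that $\sum_c\Gamma_c(k)=\Gamma(k)$ and $\sum_c\Pi_c=\Pi+(d-3)N$.

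The $6N$ directions split into $N$ regular hexagons $H_i=\{x: x\equiv i \bmod N\}$, with $i\in\mathbb Z_N$. Let $\nu(x)$ be the number of minus signs among $b_c(x-N)$, $b_c(x)$ and $b_c(x+N)$. Then
\begin{equation}\label{brackets}
\Pi_c=\sum_{i}\Big[\,1+\sum_{x\in A_c\cap H_i}\big(\nu(x)-1\big)\Big].
\end{equation}
Exactly three points of each hexagon have $b_c=+1$, so at most one point of it has $\nu=0$. Every bracket in \eqref{brackets} is therefore nonnegative. A bracket vanishes only if $A_c\cap H_i$ contains a point $z_i$ with $\nu(z_i)=0$ and its other points have $\nu=1$. When $\nu(z_i)=0$, the only points of $H_i$ with $\nu=1$ are $z_i\pm N$. We have obtained the fact on which both lower bounds rest.

\medskip
\noindent\textbf{Hexagon rule.} \emph{One always has $\Pi_c\ge0$. If $\Pi_c=0$, each hexagon $H_i$ has a point $z_i$ such that}
\begin{equation}\label{hex}
z_i\in A_c\cap H_i\subset\{z_i-N,\,z_i,\,z_i+N\}=\{y\in H_i:\ b_c(y)=+1\}.
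\end{equation}

Summing over $c$ gives $\Pi\ge(3-d)N$. Comparison with \eqref{qvalues} recovers the known fact \cite{gallego} that the planar experiment requires $d\ge3$. For $d=3$ the SG data saturate the inequality, so every strategy used by an exact trit model obeys \eqref{hex} for all three messages.

\section{A trit behind the planar experiment}
\label{sec4}

We now prove Result 1. In this section angles are measured in units of $h=\pi/3$. Alice and Bob hold real numbers $x$ and $y$, defined modulo $6$, and the mean of Bob's outcome must be $\cos(h(x-y))$. We first describe a family of trit strategies and then mix three of them.

\subsection{Geometry of staircases}

A \emph{staircase} is a right-continuous function $n:\mathbb R\to\mathbb Z$ with isolated steps $\pm1$, whose pattern of steps has period $1$, and which satisfies
\begin{equation}\label{period}
n(x+1)\equiv n(x)+1 \pmod 6 .
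\end{equation}
The shared randomness selects a pattern, translates it by a uniform amount in $[0,1)$, and adds to $n$ an independent uniform constant in $\{0,\dots,5\}$. Alice sends the trit
\begin{equation}\label{encode}
c=\lfloor n(x)/2\rfloor \bmod 3 .
\end{equation}
Bob draws a sign $\tau=\pm1$, with probabilities that depend only on the pattern and on his position in it. He then answers as follows:
\begin{equation}\label{decode}
\begin{array}{c|cccccc}
2c-n(y)\bmod 6&0&1&2&3&4&5\\ \hline
\text{outcome}&+1&\tau&-1&-1&-\tau&+1
\end{array}
\end{equation}

Put $m=n(x)-n(y)$. Because of the added constant, $2c-n(y)$ is congruent to $m$ or to $m-1$ with equal probability. For $m\equiv0,\dots,5$ the mean outcome is thus
\[
1,\quad \frac{1+\tau}2,\quad \frac{\tau-1}2,\quad -1,\quad -\frac{1+\tau}2,\quad \frac{1-\tau}2 .
\]
In all six cases this equals $f(m-\tau/2)$, where $f(w)=\frac{2}{\sqrt3}\cos(hw)$. Averaging over the remaining randomness gives a function $C(x-y)$ of the difference alone. It satisfies $C(0)=1$ and $C(w+3)=-C(w)$, and by \eqref{period},
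\begin{equation}\label{C}
C(j+u)=\big\langle f\big(j+n(y+u)-n(y)-\tau/2\big)\big\rangle,\qquad j=0,1,2,\quad u\in[0,1].
\end{equation}

As $u$ grows, the quantity inside the average changes only at the steps of $n$. Give each step ahead of Bob its \emph{sign} $\epsilon=\pm1$ and its \emph{level} $e\in\mathbb Z$, defined as the mean of the values of $n(\cdot)-n(y)-\tau/2$ on its two sides. We have
\begin{equation}
f(e-\tfrac12)-f(e+\tfrac12)=\chi(e):=\tfrac{2}{\sqrt3}\sin(he),
\end{equation}
and $\chi$ takes the values $0,1,1,0,-1,-1$ at $e\equiv0,\dots,5$. Hence
\begin{equation}\label{S}
C(j+u)=C(j)-\int_0^u S_j(u')\,du',
\end{equation}
where $S_j(u)$ is the mean density of steps at distance $u$ ahead of Bob, each counted with weight $\epsilon\,\chi(e+j)$. Relations between densities are understood up to finitely many points, which do not affect \eqref{S}. Since $\chi(e+1)=\chi(e)+\chi(e+2)$, we always have $S_1=S_0+S_2$.

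It follows that a mixture of staircases reproduces \eqref{data} as soon as
\begin{equation}\label{goal}
S_j(u)=h\sin\big(h(j+u)\big),\qquad j=0,1,2,\quad 0<u<1 .
\end{equation}

\subsection{Three staircases that add up to the cosine}

We use three patterns, with probabilities
\begin{equation}
p_1=1-p-\tfrac1{12},\qquad p_2=p:=\tfrac16\Big(1-\tfrac{\sqrt3}{2}h\Big)\approx0.015517,\qquad p_3=\tfrac1{12}.
\end{equation}

\paragraph{The first pattern} has one upward step per period. If the next step lies at distance $u$, Bob takes $\tau=-1$ with probability $q(u)$, to be fixed at the end. That step has level $1$ if $\tau=-1$ and level $0$ otherwise, so
\begin{equation}\label{first}
S_0^{(1)}=q,\qquad S_1^{(1)}=1,\qquad S_2^{(1)}=1-q .
\end{equation}

\paragraph{The second pattern} has five equally spaced downward steps per period, which agrees with \eqref{period}. The steps ahead of Bob lie at distances $(i+v)/5$, $i=0,\dots,4$, with $v$ uniform in $(0,1)$. He takes $\tau=+1$ with probability $v$. Step $i$ then has level $-i-1$ with probability $v$, and level $-i$ otherwise. Writing $\hat\chi$ for the piecewise linear interpolation of $\chi$ between the integers, we get
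\begin{equation}\label{second}
S_j^{(2)}(u)=5\,\hat\chi(5u-j).
\end{equation}
In particular $S_0^{(2)}(u)\le25u$. Also $S_2^{(2)}(u)=S_0^{(2)}(1-u)$, because $\hat\chi(3-w)=\hat\chi(w)$.

\paragraph{The remainder.} The third pattern will have to supply, in $S_1$, the correction
\begin{equation}\label{g}
g(u)=h\sin\big(h(1+u)\big)-(1-p)-5p\,\hat\chi(5u-1).
\end{equation}
This function satisfies $g(1-u)=g(u)$ and $\int_0^1g=1-(1-p)-p=0$, so $\int_0^{1/2}g=0$. On $[0,\frac25]$, the choice of $p$ gives
\[
g(u)=h\cos\big(h(u-\tfrac12)\big)-\tfrac{\sqrt3}{2}h-25pu .
\]
There $g$ is strictly concave, with $g(0)=0$, $g'(0)=h^2/2-25p>0$ and $|g''|\le h^3$. On $[\frac25,\frac12]$ we have $g(u)=h\cos(h(u-\frac12))-1-4p$, which is increasing. To five decimals,
\begin{equation}
\begin{array}{c|ccccc}
u&0.1&0.2&0.3&0.4&0.5\\ \hline
g(u)&0.01097&0.01146&0.00104&-0.02061&-0.01487
\end{array}
\end{equation}
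So there is a point $u_0\in(0.3,0.4)$ with $g>0$ on $(0,u_0)$ and $g<0$ on $(u_0,\frac12]$.

Let $g_+$ and $g_-$ be the positive and negative parts of $g$ on $[0,\frac12]$, both extended by zero outside that interval. They have the same integral $G$, and
\begin{equation}\label{bounds}
g_+\le0.013,\qquad g_-\le0.021,\qquad G\ge0.0022,\qquad g_+(u)\le\big(\tfrac{h^2}2-25p\big)u .
\end{equation}
The first bound holds because linear interpolation of the table on $[0,\frac25]$ errs by at most $h^3(0.1)^2/8<0.0015$. The second holds because the minimum of $g$ on $[0,\frac12]$ is at $\frac25$. The third follows from the trapezoid rule on $[0,0.3]$, which underestimates the integral of a concave function. The fourth is the tangent at $0$. Since $8\times0.013\times0.021<0.0022$, the function
\begin{equation}\label{psi}
\psi(s,t)=\frac{8\,g_+(s)\,g_-(t)}{G}
\end{equation}
takes values in $[0,1]$. It vanishes unless $0<s<t\le\frac12$.

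\paragraph{The third pattern} steps up at $0$, down at $\beta$ and up at $\frac23$, where $\beta$ is uniform in $(0,\frac23)$. We call $(0,\beta)$ the \emph{peak}, $(\beta,\frac23)$ the \emph{valley} and $(\frac23,1)$ the \emph{landing}. Bob chooses $\tau$ as follows.
\begin{itemize}
\item On the landing, at distance $v$ from the next step, he takes $\tau=-1$ with probability $3v$.
\item On the peak, let $s<t$ be his distances to the next two steps. His default is $\tau=-1$, and he reverses it with probability $\psi(s,t)$.
\item In the valley, let $s<t$ be his distances to the previous two steps. His default is $\tau=+1$, and he reverses it with probability $\psi(s,t)$.
\end{itemize}
The three steps ahead of him are then described by this table:
\begin{equation}\label{table}
\begin{array}{l|c|c|c|c}
&\text{distances}&\text{signs}&\text{levels},\ \tau=-1&\text{levels},\ \tau=+1\\ \hline
\text{landing}&v,\ v+\beta,\ v+\frac23&+,-,+&1,1,1&0,0,0\\[2pt]
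\text{peak}&s,\ t,\ t+\frac13&-,+,+&0,0,1&-1,-1,0\\[2pt]
\text{valley}&\frac23-t,\ 1-t,\ 1-s&+,+,-&1,2,2&0,1,1
\end{array}
\end{equation}

Suppose first that Bob never reverses his default. All levels are then $0$ or $1$, so $\chi(e+1)=1$. Hence $S_1^{(3)}$ is the net density of upward steps, which is $1$. To bound $S_0^{(3)}$ from above, we count only the upward steps of level $1$. For each $\beta$, the landing gives density $3u$ on $(0,\frac13)$ and $3u-2$ on $(\frac23,1)$. The valley gives density $1$ on $(\frac13,1-\beta)$, and the peak gives density $1$ on $(1-\beta,1)$. Altogether, $S_0^{(3)}(u)\le3u$.

Now we include the reversals. Consider the event that the third pattern is drawn and Bob is on the peak. On this event, $(s,t)$ has density $\frac1{12}\cdot\frac32=\frac18$ over the triangle $0<s<t<\frac23$. Reversals on the peak therefore occur with density $g_+(s)g_-(t)/G$, whose marginals are $g_+$ and $g_-$. The same is true in the valley. By \eqref{table}, a reversal changes the weights of the three steps by
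\[
\begin{array}{l|c|c}
&\text{in }S_0&\text{in }S_1\\ \hline
\text{peak}&+1,-1,-1&+1,-1,0\\
\text{valley}&+1,0,0&0,-1,+1
\end{array}
\]
Adding these changes to the default values, and dropping negative terms in $S_0$, we find
\begin{align}
p_3S_1^{(3)}(u)&=\tfrac1{12}+g_+(u)-g_-(u)+g_+(1-u)-g_-(1-u)=\tfrac1{12}+g(u),\label{third1}\\
p_3S_0^{(3)}(u)&\le\tfrac u4+g_+(u)+g_-(\tfrac23-u).\label{third0}
\end{align}

The third strategy is also invariant under $n(x)\mapsto-n(-x)$, $y\mapsto -y$, $\tau\mapsto-\tau$. This map exchanges peak and valley, and sends $\beta$ to $\frac23-\beta$ and $v$ to $\frac13-v$. Since $f$ is even, the function $C$ of this strategy is even. Thus $C(2+u)=-C(1-u)$, and $S_2^{(3)}(u)=S_0^{(3)}(1-u)$.

\paragraph{Completing the mixture.} Let $X_j=p_2S_j^{(2)}+p_3S_j^{(3)}$. From \eqref{second}, \eqref{g} and \eqref{third1},
\begin{equation}\label{X}
X_1(u)=h\sin\big(h(1+u)\big)-p_1,\qquad X_2(u)=X_0(1-u).
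\end{equation}
From \eqref{second}, \eqref{bounds} and \eqref{third0},
\[
X_0(u)\le\big(\tfrac{h^2}2+\tfrac14\big)u+g_-(\tfrac23-u)\le0.8\,u+g_-(\tfrac23-u).
\]
The last term vanishes outside $[\frac16,\frac12]$, and inside that interval it is at most $0.021\le0.126\,u$. For $u\le\frac12$ we get $X_0(u)\le0.93\,u\le hu\le h\sin(hu)$. For $u>\frac12$ we get $X_0(u)\le0.8\,u\le\frac{\sqrt3}2hu\le h\sin(hu)$. In both ranges the final step uses the concavity of the sine. We may therefore define
\begin{equation}
q(u)=\frac{h\sin(hu)-X_0(u)}{p_1}\ \ge\ 0 .
\end{equation}
Using $\sin(hu)+\sin(h(1-u))=\sin(h(1+u))$, together with $X_0+X_2=X_1$ and \eqref{X}, we obtain $q(u)+q(1-u)=1$. So $0\le q\le1$, and $q$ is a valid choice for the first pattern.

By \eqref{first}, the full mixture has
\[
S_0=p_1q+X_0=h\sin(hu),\qquad S_1=p_1+X_1=h\sin\big(h(1+u)\big).
\]
Their difference is $S_2=h\sin(h(2+u))$. This is \eqref{goal}, so the trit reproduces \eqref{data} for every pair of angles. Section \ref{sec3} excludes a bit, and the classical dimension of the planar SG experiment is exactly three.

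\subsection{Comments}
\label{comments}

\begin{enumerate}
\item Only one magnet has to stay in the plane. The statistics then depend on the other direction only through its projection onto that plane. The projection is a convex combination of two opposite unit vectors, and the owner of that magnet can sample one of them locally. This completes Result 1. Mixed preparations are handled in the same way. Real two-outcome POVMs are covered too, since they are projective measurements followed by a random relabelling.

\item Around the full circle, each step of a pattern occurs six times, and by \eqref{period} exactly three of these occurrences change the message \eqref{encode}. The three patterns thus cut the circle into $3$, $15$ and $9$ sections. This is the upper bound in Result 3.

\item The first pattern alone gives a correlation that is linear between $60^\circ$ and $120^\circ$. The cosine is flatter than this line at the ends and steeper in the middle. The second pattern corrects the slope at the ends by running backwards through the three messages, and the third removes the remaining difference. The next section shows that general measurements forbid the backward motion.
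\end{enumerate}

\section{Witnessing a fourth classical dimension}
\label{sec5}

We return to the $6N$ directions of Sec.~\ref{sec3}, with $\hat r_x=\hat r(x\delta)$, and give Bob some additional settings. Let $T\subset\mathbb Z_{6N}$ be any triple of directions whose triangle has the origin in its interior. There are weights $w_x>0$ with $\sum_{x\in T}w_x=1$ and $\sum_{x\in T}w_x\hat r_x=0$. The operators
\begin{equation}
\mathcal M^x_T=w_x\,(I-\hat r_x\cdot\vec\sigma),\qquad x\in T,
\end{equation}
then form a real POVM, and its outcome $x$ never occurs on the preparation $x$ \cite{cfs}. Let
\[
\Lambda=\sum_T\sum_{x\in T}Pr(x|x,T)
\]
be the total weight of these forbidden events. We claim that every classical model of dimension three satisfies
\begin{equation}\label{witness}
V_N:=\Gamma(N+1)-\Gamma(N)+2\Gamma(1)+(3N+1)(\Pi+\Lambda)\ \ge\ 3 .
\end{equation}

Take a deterministic strategy. Let $\Lambda_c$ count the triples $T$ for which Bob's answer to the message $c$ lies in $A_c$, so that $\Lambda=\sum_c\Lambda_c$. With three messages, unused ones included, we also have $\Pi=\sum_c\Pi_c$. It therefore suffices to prove, for each $c$,
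\begin{equation}\label{perclass}
\Gamma_c(N+1)-\Gamma_c(N)+2\Gamma_c(1)+(3N+1)(\Pi_c+\Lambda_c)\ \ge\ 1 .
\end{equation}
Both $\Pi_c$ and $\Lambda_c$ are nonnegative integers. Moreover $\Gamma_c(N)\le3N$, since $b_c=-1$ at exactly $3N$ points. So \eqref{perclass} holds unless $\Pi_c=\Lambda_c=0$, which we now assume.

By the hexagon rule, $A_c$ contains no pair of opposite directions. It contains no triple $T$ either, since any answer to that triple would count in $\Lambda_c$. By Carath\'eodory's theorem, the origin lies outside the convex hull of these directions, so they lie in an open half circle. We may thus regard $A_c$ as a set of integers whose differences are at most $3N-1$.

Let $z_i\in A_c$ be the point given by \eqref{hex}, and let $\ell_i$ be the smallest element of $A_c\cap H_i$. Then $\ell_i$ is either $z_i$ or $z_i-N$. The only point of $H_i$ that can contribute to $\Gamma_c(N)$ is $z_i-N$, and it does so exactly when it belongs to $A_c$. Hence
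\begin{equation}\label{gammaN}
\Gamma_c(N)=\sum_{i\in\mathbb Z_N}\frac{z_i-\ell_i}{N}.
\end{equation}

Next we look at the point $\ell_{i+1}$ of the neighbouring hexagon. Write $\ell_{i+1}-1=z_i-jN$, with $j$ an integer. The bound on differences gives $j\le3$. This point contributes to $\Gamma_c(N+1)$ if $b_c(z_i-(j+1)N)=-1$, and to $\Gamma_c(1)$ if $b_c(z_i-jN)=-1$. By \eqref{hex}, its contribution to $\Gamma_c(N+1)+2\Gamma_c(1)$ is $1$, $3$, $3$ for $j=1,2,3$. For $j\le0$ it is nonnegative. In every case it is at least $j$, so
\begin{equation}\label{gammaN1}
\Gamma_c(N+1)+2\Gamma_c(1)\ \ge\ \sum_{i\in\mathbb Z_N}\frac{z_i+1-\ell_{i+1}}{N}.
\end{equation}
When we subtract \eqref{gammaN} from \eqref{gammaN1}, the sums of the $z_i$ and of the $\ell_i$ cancel, leaving $N/N=1$. This proves \eqref{perclass}, and with it \eqref{witness}.

The real qubit has $\Pi=\Lambda=0$. By \eqref{qvalues}, it gives
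\begin{equation}
V_N=3N\Big[\frac{\sqrt3}{2}\sin\delta+\frac52(1-\cos\delta)\Big]\ \le\ \frac{\sqrt3\,\pi}{2}+\frac{5\pi^2}{12N}.
\end{equation}
The right-hand side is below $2.995$ for $N=15$, and it decreases to $\sqrt3\,\pi/2\approx2.72$. The witness is therefore violated for every $N\ge15$; the case $N=15$ uses preparations spaced by $4^\circ$. No trit model reproduces the real qubit. Four messages suffice for all qubit states and POVMs \cite{rtq}, so Result 2 follows.

We have not optimized \eqref{witness} against noise. Its large coefficients make it a proof of impossibility, and it is not intended as a practical test.

\section{Conclusion}
\label{sec6}

We have determined what the black-box data of the planar SG experiment imply about the size of a classical system that produces them. We summarize the findings.

\begin{enumerate}
\item The data \eqref{data}, which need a quantum system of dimension two, have classical dimension exactly three. A witness that separates spin-$\frac12$ SG measurements from a trit, such as those of Refs.~\cite{rtq,sk}, must use non-coplanar directions for both magnets.

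\item The real qubit with general measurements has classical dimension exactly four. This answers the question left open in Ref.~\cite{sk}. It also shows that three-outcome measurements can raise the cost of simulating a system above that of all its projective measurements.

\item The least number of sections with which a trit model can work is fifteen. This replaces the numerical lower bound of seven \cite{sk} by the exact value.
\end{enumerate}

It remains to find a noise-tolerant version of the witness, and the smallest set of real measurements that rules out a trit.

\section*{Appendix A - Fifteen sections are necessary}

Suppose that a trit model reproduces \eqref{data} and that, with probability one, its deterministic encoding changes value at most $14$ times around the circle. Restrict it to $\mathbb Z_{6N}$. It becomes a mixture of deterministic strategies, each with at most $14$ neighbouring pairs $(x,x+1)$ that send different messages. By Sec.~\ref{sec3}, all of them obey \eqref{hex}. We show that each also obeys
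\begin{equation}\label{appineq}
\Gamma(N+1)-\Gamma(N)+17\,\Gamma(1)\ \ge\ 3 .
\end{equation}
By \eqref{qvalues}, the SG value of the left-hand side tends to $\sqrt3\,\pi/2<3$ as $N\to\infty$, so this gives a contradiction.

The terms of $\Gamma(N+1)$ and $\Gamma(N)$ with the same $y$ agree unless $y+N$ and $y+N+1$ send different messages. Thus $\Gamma(N+1)-\Gamma(N)\ge-14$, and \eqref{appineq} holds if $\Gamma(1)\ge1$. Assume from now on that $\Gamma(1)=0$.

Fix $c$ and $i$, and describe $A_c$ on two neighbouring hexagons by
\[
J=\{j\in\mathbb Z_6:\ z_i+jN\in A_c\},\qquad J'=\{j\in\mathbb Z_6:\ z_i+jN+1\in A_c\}.
\]
By \eqref{hex}, both are nonempty sets of consecutive elements, and $0\in J\subset\{-1,0,1\}$. Since $\Gamma_c(1)=0$, also $J'\subset\{-1,0,1\}$. Write $J=[l,r]$ and $J'=[l',r']$, and define
\begin{equation}\label{kc}
k_c=\sum_{i\in\mathbb Z_N}(l-l')=\sum_{i\in\mathbb Z_N}(r-r').
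\end{equation}
The two sums agree because $\sum_i|J|=\sum_i|J'|=|A_c|$. The integers $k_c$ have four properties.

\begin{enumerate}
\item \emph{$\Gamma_c(N+1)-\Gamma_c(N)\ge k_c$.} The hexagon $H_i$ contributes $-l$ to $\Gamma_c(N)$. The hexagon $H_{i+1}$ contributes $1$ to $\Gamma_c(N+1)$ if $l'=-1$, and $0$ otherwise, which is at least $-l'$.

\item \emph{$k_c\equiv1\pmod6$.} From $H_i$ to $H_{i+1}$, the first point of the arc occupied by $A_c$ moves by $1-(l-l')N$. After $N$ moves it is back where it started, so $N-k_cN\equiv0\pmod{6N}$.

\item \emph{$\sum_c|k_c|\le14$.} The set $J\cup J'$ is an interval, so the symmetric difference of $J$ and $J'$ has $|l-l'|+|r-r'|$ elements. Summing over $i$ and using \eqref{kc}, at least $2|k_c|$ neighbouring pairs have exactly one member in $A_c$. Each change of message is counted for exactly two values of $c$.

\item \emph{The three $k_c$ are equal.} Each hexagon is divided into three nonempty arcs of at most three points. Fix $i$ and label the messages by $\mathbb Z_3$, in the cyclic order of their arcs on $H_i$. Put
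\[
\Delta_c=(l'-l)_{c+1}-(r'-r)_c .
\]
Since $l'-l\in[-1,2]$ and $r'-r\in[-2,1]$, we have $-2\le\Delta_c\le4$. Also $\sum_c\Delta_c=\sum_c(|J|-|J'|)=0$. Modulo $6$, $\Delta_c$ is the number of points of $H_{i+1}$ that lie after the arc $c$ and before the arc $c+1$. If the cyclic order on $H_{i+1}$ were reversed, this number would be the size of the third arc. Each $\Delta_c$ would then be $1$, $2$ or $3$, contradicting the zero sum. So the order is the same on all hexagons, and $\Delta_c=0$ throughout. Summing over $i$ and using \eqref{kc} gives $k_{c+1}=k_c$.
\end{enumerate}

By properties 3 and 4, the common value of the $k_c$ has modulus at most $4$. By property 2 it equals $1$. Property 1 then gives $\Gamma(N+1)-\Gamma(N)\ge3$, which proves \eqref{appineq}. Together with the count in Sec.~\ref{comments}, this establishes Result 3.

\end{document}
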